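\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Shear and vorticity without an equation of state]
{Shear and vorticity of perfect-fluid spacetimes\\ without an equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C20, 53C50, Secondary 53C24, 83C55}
\keywords{shear, vorticity, non-barotropic perfect fluid, shear-free conjecture, closed universe}
\begin{abstract}
Mantica and Molinari showed that a perfect fluid whose density gradient is parallel to the velocity cannot both expand and rotate. The shear-free conjecture, recently settled in four dimensions, draws the same conclusion from zero shear and a barotropic equation of state. We prove that the vorticity vanishes with neither uniform density nor an equation of state, in every dimension $n\ge4$, under global hypotheses. Let the expansion be a proper function that decreases along the flow, and let the shear be divergence-free. Then it is enough that, on a single level set of the expansion, the density gradient is timelike and the deceleration parameter exceeds an explicit constant, $-7/16$ for $n=4$. For a shear-free fluid with a hot big bang, no condition on the density gradient is needed. We also bound the vorticity by the divergence of the shear, treat open universes, and characterize closed Generalized Robertson-Walker and Stephani spacetimes.
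\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected Lorentzian manifold of dimension $n\ge4$, with a future-directed unit timelike field $u^k$. All fields are smooth. We write $h_{kl}=g_{kl}+u_ku_l$ and, for a function $T$, $\dot T=u^k\nabla_kT$ and $D_kT=h_k{}^l\nabla_lT$. The expansion $\theta$, acceleration $\dot u_k$, shear $\sigma_{kl}$ and vorticity $\omega_{kl}$ are defined by
\begin{align}
\nabla_ku_l=\tfrac{\theta}{n-1}h_{kl}-u_k\dot u_l+\sigma_{kl}+\omega_{kl}.\label{dec}
\end{align}
$M$ is a perfect-fluid spacetime if $R_{ij}=Ag_{ij}+Bu_iu_j$ with $B\ne0$. Einstein's equations, with any cosmological constant absorbed in the source, give the energy density and the pressure as $16\pi\rho=(n-2)A+B$ and $16\pi p=B-(n-2)A$. With $w=\rho+p=B/8\pi$, the contracted Bianchi identity reads
\begin{align}
\dot\rho=-\theta w,\qquad D_kp=-w\dot u_k.\label{euler}
\end{align}
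No relation between $p$ and $\rho$ is assumed. We set $|\omega|^2=\omega_{kl}\omega^{kl}$ and
\begin{align*}
X_k=\frac{D_k\rho}{w},\qquad S_k=h_k{}^ih^{jl}\nabla_l\sigma_{ij},\qquad \kappa=\frac{n-2}{n-1}.
\end{align*}
The shear is called divergence-free if $S_k=0$. Where $\theta\ne0$, we define the deceleration parameter $q$ by $\dot\theta=-(1+q)\theta^2/(n-1)$, and put $c_s^2=\dot p/\dot\rho$.

Mantica and Molinari \cite{MM} observed that the component $u^ju^l\nabla^mC_{jklm}$ of the divergence of the Weyl tensor is a constant multiple of $D_k\rho$. They proved that $X_k=0$ implies $\theta\,\omega_{kl}=0$. Our main result replaces this equation by an inequality, which is required at one instant only (Theorem~\ref{main}):

\smallskip
{\em Let $M$ be a perfect-fluid spacetime with divergence-free shear, in which $\dot\theta<0$ and $\theta$ is a proper map onto an interval. If
\begin{align}
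|X|^2<8\kappa\,|\dot\theta|\label{star}
\end{align}
on one level set of $\theta$, then $\omega_{kl}=0$ on all of $M$. The inequality holds wherever $\nabla_k\rho$ is causal and $\dot\theta<-\theta^2/8\kappa$. For $n=4$ and $\theta\ne0$ the last condition means $q>-7/16$.}
\smallskip

\noindent Here ``causal'' means timelike, null or zero, and properness says that the universe is spatially closed, with $\theta$ as a clock. Behind the theorem is an $L^2$ bound for the vorticity in terms of $S_k$ (Theorem~\ref{estimate}). For shear-free fluids with a hot big bang we show that \eqref{star} holds automatically (Theorem~\ref{bang}).

These results extend the shear-free conjecture to non-barotropic fluids. The conjecture asserts that $\sigma_{kl}=0$ and $p=p(\rho)$ imply $\theta\,\omega_{kl}=0$ for $n=4$. It originates with G\"odel \cite{Godel}, and Ellis proved it for dust \cite{Ellis}. Among the cases settled later are expansion depending on the density \cite{LangCollins,Sopuerta}, acceleration parallel to the vorticity \cite{SSS}, and linear equations of state \cite{VS}. Linear perturbations of Robertson-Walker spacetimes were studied in \cite{Nzioki}. In a recent preprint Bassett \cite{Bassett} gives computer-verified proofs for every smooth function $p(\rho)$, and reports shear-free dust that expands and rotates when $n=5$. All these works are barotropic, and the general proofs in \cite{Bassett} depend on one pressure law being shared by all flow lines.

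We remove the equation of state, allow any $n\ge4$, and weaken $\sigma_{kl}=0$ to $S_k=0$. The price is a global hypothesis. Our theorems therefore do not contain the local theorem of \cite{Bassett}, and we do not decide the local conjecture for non-barotropic fluids. The example in Section 4 gives spacetimes that satisfy our hypotheses and neither those of \cite{MM} nor those of \cite{Bassett}.

The method is a time-dependent version of the staticity arguments of Lichnerowicz \cite{Lich} and of Sudarsky and Wald \cite{SW}. The term that gives it a definite sign is known in linear perturbation theory, where it screens rotation beyond the distance $|\dot\theta|^{-1/2}$ \cite{BLK,Schmid}. The obstacle for a non-barotropic fluid is that $\dot u_k$ is not a gradient. With the weight $1/|w|$, what remains of it is exactly $X_k$.

Section 2 derives local identities that contain the theorem of \cite{MM}. Section 3 proves the main theorem and its variants. Section 4 dispenses with the monotonicity of $\theta$ for shear-free fluids, and gives a criterion for a closed spacetime to be Generalized Robertson-Walker (GRW) or Stephani.

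\section{Vorticity identities for perfect-fluid spacetimes}

\begin{thrm}\label{identity}
In a perfect-fluid spacetime, every function $T$ satisfies
\begin{align}
\nabla_l(\omega^{kl}\nabla_kT)=-\dot T|\omega|^2+(\kappa D_k\theta-S_k-\omega_{kl}\dot u^l)D^kT.\label{idT}
\end{align}
Moreover,
\begin{align}
\nabla_l(\omega^{kl}X_k)=\theta|\omega|^2+X^k(\kappa D_k\theta-S_k).\label{idX}
\end{align}
\end{thrm}
\begin{proof}
We insert \eqref{dec} in the Ricci identity $\nabla^l\nabla_ku_l=\nabla_k\theta+R_{kl}u^l$ and project orthogonally to $u$. The curvature term drops out, because $u$ is an eigenvector of the Ricci tensor. The four terms of \eqref{dec} contribute, in order,
\begin{align*}
\tfrac{1}{n-1}(D_k\theta+\theta\dot u_k),\quad
-\tfrac{\theta}{n-1}\dot u_k-\sigma_{kl}\dot u^l+\omega_{kl}\dot u^l,\quad
S_k+\sigma_{kl}\dot u^l,\quad h_k{}^j\nabla^l\omega_{jl},
\end{align*}
and their sum is $D_k\theta$. Since $u^k\nabla^l\omega_{kl}=-\omega_{kl}\nabla^lu^k=|\omega|^2$, we obtain the usual momentum constraint in the form
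\begin{align}
\nabla^l\omega_{kl}=-|\omega|^2u_k+\kappa D_k\theta-S_k-\omega_{kl}\dot u^l.\label{mom}
\end{align}
Contraction with $\nabla^kT=D^kT-\dot Tu^k$ gives \eqref{idT}. By \eqref{euler},
\begin{align}
D_l\ln\frac1{|w|}-\dot u_l=\frac{D_lp-D_lw}{w}=-X_l.\label{weight}
\end{align}
Take $T=\rho$ in \eqref{idT}, divide by $w$ and move the factor $1/w$ inside the divergence. The new term and the acceleration term add up to $-\omega^{kl}X_kX_l=0$. As $-\dot\rho/w=\theta$, this proves \eqref{idX}.
\end{proof}

Multiplying \eqref{idX} by $\theta$ gives a local statement. The theorem of \cite{MM} is its case $X_k=0$.

\begin{cor}
If $\omega^{kl}X_k=0$ and $\theta X^k(\kappa D_k\theta-S_k)\ge0$ on an open set, then $\theta\,\omega_{kl}=0$ on that set.
\end{cor}

We also need the evolution of the density gradient, in the spirit of \cite{EllisBruni}. For any function $T$, eq.~\eqref{dec} gives
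\begin{align}
h_k{}^ju^l\nabla_lD_jT=D_k\dot T+\dot T\dot u_k-\big(\tfrac{\theta}{n-1}h_{kl}+\sigma_{kl}+\omega_{kl}\big)D^lT.\label{comm}
\end{align}
For $T=\rho$, the first two terms on the right add up to $-wD_k\theta-\theta D_k\rho$, by \eqref{euler}. Since $\dot w=\dot p-\theta w$, a shear-free fluid satisfies
\begin{align}
\tfrac12u^l\nabla_l|X|^2=-X^kD_k\theta-\Big(\frac{\theta}{n-1}+\frac{\dot p}{w}\Big)|X|^2,\label{evol}
\end{align}
and $\dot p/w=-c_s^2\theta$ where $\theta\neq0$.

On a hypersurface transverse to $u$, spacelike or not, the tensor $h_{kl}$ induces a Riemannian metric. Let $d\mu$ be its volume element. The next theorem is a quantitative form of the result of \cite{MM} for shear-free fluids: the density gradient at one time controls the vorticity at all earlier times.

\begin{thrm}\label{monotone}
Let $\Omega$ be a compact region of a shear-free perfect-fluid spacetime, bounded to the past and to the future by level sets $\Sigma_-$ and $\Sigma_+$ of $\rho$. If $\theta>0$ on $\Omega$, then
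\begin{align*}
\int_\Omega\theta\Big[|\omega|^2+\kappa\Big(c_s^2+\frac{n-3}{2(n-1)}\Big)|X|^2\Big]
=\frac\kappa2\int_{\Sigma_+}|X|^2d\mu-\frac\kappa2\int_{\Sigma_-}|X|^2d\mu.
\end{align*}
In particular, if $c_s^2\ge0$, then $\int_\Omega\theta|\omega|^2\le\frac\kappa2\int_{\Sigma_+}|X|^2d\mu$.
\end{thrm}
\begin{proof}
Eliminate $X^kD_k\theta$ between \eqref{idX} and \eqref{evol}. The integrand on the left is then the divergence of $\omega^{kl}X_k+\frac\kappa2|X|^2u^l$. The first term of this vector is tangent to $\Sigma_\pm$, so only the second has a flux.
\end{proof}

\section{Conditions for vanishing vorticity}

\begin{lem}\label{parts}
Let $\Sigma$ be a level set of a function $T$, with $\dot T\ne0$ on $\Sigma$. Put $v_k=D_kT/\dot T$ and $Y^l=\omega^{kl}v_k$. Then $Y$ is tangent to $\Sigma$ and orthogonal to $u$, and $|Y|\le|\omega||v|/\sqrt2$. For every Lipschitz function $f$ with compact support on $\Sigma$,
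\begin{align}
\int_\Sigma f\big[|\omega|^2+v^k(S_k-\kappa D_k\theta)\big]d\mu=\int_\Sigma Y^l(\nabla_lf-f\dot u_l)\,d\mu.\label{int}
\end{align}
\end{lem}
\begin{proof}
Antisymmetry of $\omega_{kl}$ gives $Y^l\nabla_lT=0$. For any vector $b$ orthogonal to $u$, it also gives $|\omega^{kl}v_kb_l|=|\omega^{kl}v_{[k}b_{l]}|\le|\omega||v||b|/\sqrt2$, which is the bound on $Y$.

Choose local coordinates $(T,x^i)$, with the $x^i$ constant along the flow. Then $\sqrt{-\det g}=\sqrt{\det h}/|\dot T|$, where $\det h$ refers to the metric that $h_{kl}$ induces on the level sets. Hence $\nabla_l(\dot TY^l)=\dot T\dv Y$, with the divergence on the right taken in that metric. Eq.~\eqref{idT} becomes
\begin{align*}
\dv Y=-|\omega|^2+v^k(\kappa D_k\theta-S_k)-Y^l\dot u_l.
\end{align*}
Multiply by $f$ and integrate by parts.
\end{proof}

We now take $T=\theta$. This turns the term with $D_k\theta$ into a square.

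\begin{thrm}\label{estimate}
Let $\Sigma$ be a compact level set of $\theta$ in a perfect-fluid spacetime, with $\dot\theta<0$ on $\Sigma$. Suppose that, for a function $f>0$ and a constant $0\le\lambda<1$,
\begin{align}
|D\ln f-\dot u|^2\le8\kappa\lambda^2|\dot\theta|\quad\text{on }\Sigma.\label{cond}
\end{align}
Then
\begin{align}
\int_\Sigma f|\omega|^2d\mu&\le\frac1{4\kappa(1-\lambda)^2}\int_\Sigma f\frac{|S|^2}{|\dot\theta|}d\mu,\label{est1}\\
\int_\Sigma f\frac{|D\theta|^2}{|\dot\theta|}d\mu&\le\frac1{\kappa^2(1-\lambda^2)^2}\int_\Sigma f\frac{|S|^2}{|\dot\theta|}d\mu.\label{est2}
\end{align}
In particular, if $S_k=0$ on $\Sigma$, then $\omega_{kl}=0$ and $D_k\theta=0$ on $\Sigma$. If \eqref{star} holds on $\Sigma$, one can take $f=1/|w|$.
\end{thrm}
\begin{proof}
Apply Lemma~\ref{parts} with $T=\theta$, and set
\begin{align}
x=|\omega|,\qquad y=\sqrt{\kappa|\dot\theta|}\;|v|,\qquad z=\frac{|S|}{\sqrt{\kappa|\dot\theta|}}.\label{xyz}
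\end{align}
As $\dot\theta<0$, we have $-\kappa v^kD_k\theta=y^2$. Also $|v^kS_k|\le yz$ and, by \eqref{cond},
\begin{align*}
|Y^l(D_l\ln f-\dot u_l)|\le\frac{x|v|}{\sqrt2}\,\lambda\sqrt{8\kappa|\dot\theta|}=2\lambda xy.
\end{align*}
With norms in $L^2(f\,d\mu)$, eq.~\eqref{int} gives
\begin{align*}
\|x\|^2+\|y\|^2\le2\lambda\|x\|\|y\|+\|y\|\|z\|.
\end{align*}
Completing the square in $\|y\|$ yields $\|x\|\le\lambda\|x\|+\frac12\|z\|$, which is \eqref{est1}. Completing it in $\|x\|$ yields $(1-\lambda^2)\|y\|\le\|z\|$, which is \eqref{est2}. The last assertion follows from \eqref{weight} and the compactness of $\Sigma$.
\end{proof}

\begin{thrm}\label{main}
Let $M$ be a perfect-fluid spacetime with $S_k=0$, in which $\dot\theta<0$ and $\theta$ is a proper map onto an interval. If \eqref{star} holds on one level set of $\theta$, then $\omega_{kl}=0$ and $D_k\theta=0$ on $M$. This is the case if, on that level set, $\nabla_k\rho$ is causal and $\dot\theta<-\theta^2/8\kappa$.
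\end{thrm}
\begin{proof}
Let $J$ be the interior of the set of values $c\in\theta(M)$ such that $D_k\theta=0$ on $\theta^{-1}(c)$. By properness, \eqref{star} holds on all level sets near the given one. Theorem~\ref{estimate} then shows that $J$ is not empty.

On the open set $\theta^{-1}(J)$, eq.~\eqref{comm} gives $D_k\dot\theta+\dot\theta\dot u_k=0$. Thus the left side of \eqref{cond} vanishes there for $f=1/|\dot\theta|$. Let $c\in\theta(M)$ be in the closure of $J$. Since $\theta$ is an open map, the left side of \eqref{cond} vanishes on $\theta^{-1}(c)$ by continuity. By properness, \eqref{cond} holds with $\lambda=\frac12$ on all nearby level sets, and Theorem~\ref{estimate} gives $c\in J$.

So $J$ is open and closed in the interval $\theta(M)$, and $D_k\theta=0$ on $M$. Then $u_k=-\nabla_k\theta/\dot\theta$ is hypersurface orthogonal, and $\omega_{kl}=0$.

Finally, $\nabla_k\rho$ is causal if and only if $|D\rho|\le|\dot\rho|$, that is, $|X|\le|\theta|$. Together with $\dot\theta<-\theta^2/8\kappa$, this implies \eqref{star}.
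\end{proof}

Near a big bang the hypothesis on the density can be derived from the field equations.

\begin{thrm}\label{bang}
Let $M$ be a shear-free perfect-fluid spacetime in which $\dot\theta<0$ and $\theta$ is a proper map onto an interval $(\theta_-,\infty)$. Suppose that, for all sufficiently large $\theta$, the gradient $\nabla_k\theta$ is causal and
\begin{align*}
q\ge q_0,\qquad q+(n-1)c_s^2\ge m(1+q),
\end{align*}
with constants $m>0$ and $q_0$ such that $m^2(1+q_0)>(n-1)^2/8(n-2)$. Then $\omega_{kl}=0$ on $M$. For $n=4$ the inequalities hold if $q\ge\frac12$ and $c_s^2\ge\frac16$.
\end{thrm}
\begin{proof}
Let the hypotheses hold for $\theta\ge\theta_0>0$, with $\theta_0>\theta_-$. By properness, every flow line crosses every level set of $\theta$, so $\ln\theta$ is a parameter on it for $\theta\ge\theta_0$. Put $\xi=|X|/\theta$. Where $\xi>0$, eq.~\eqref{evol} and $|D\theta|\le|\dot\theta|$ give
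\begin{align*}
\frac{d\xi}{d\ln\theta}=\frac{u^l\nabla_l|X|}{\dot\theta}-\xi
\le1-\Big[\frac{(n-1)c_s^2-1}{1+q}+1\Big]\xi\le1-m\xi.
\end{align*}
Therefore $\xi\le1/m+(\theta_0/\theta)^m\xi_0$, where $\xi_0$ is the maximum of $\xi$ on the compact set $\theta^{-1}(\theta_0)$. Condition \eqref{star} reads
\begin{align*}
\xi^2<\frac{8(n-2)}{(n-1)^2}(1+q).
\end{align*}
It thus holds on every level set with $\theta$ large enough, and Theorem~\ref{main} applies. For $n=4$ take $q_0=\frac12$ and $m=\frac23$, so that $m^2(1+q_0)=\frac23>\frac9{16}$.
\end{proof}

A radiation era has $q=1$ and $c_s^2=\frac13$, well inside this range. Compactness can also be replaced by a bound on volume growth.

\begin{thrm}\label{open}
Let $\Sigma$ be a connected level set of $\theta$ in a perfect-fluid spacetime. Suppose that $\Sigma$ is complete for the metric induced by $h_{kl}$, and let $r$ be the distance from a point. Suppose that on $\Sigma$ we have $S_k=0$, $\dot\theta<0$ and $\nabla_k\theta$ causal, and that
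\begin{align*}
\int_\Sigma\frac{e^{-\delta r}}{|w|}d\mu<\infty,\qquad(|X|+\delta)^2\le8\kappa\lambda^2|\dot\theta|
\end{align*}
for constants $\delta\ge0$ and $0\le\lambda<1$. Then $\omega_{kl}=0$ and $D_k\theta=0$ on $\Sigma$.
\end{thrm}
\begin{proof}
Let $f_0=e^{-\delta r}/|w|$, and let $\eta$ be a cutoff with $\eta=1$ for $r\le L$, $\eta=0$ for $r\ge2L$, and $|d\eta|\le1/L$. Use $f=\eta^2f_0$ in \eqref{int}, with the notation \eqref{xyz}. By \eqref{weight} and $|v|\le1$, the integrand on the right is at most
\begin{align*}
f_0\eta^2|Y|(|X|+\delta)+2f_0\eta|Y|/L\le\lambda f_0\eta^2(x^2+y^2)+\sqrt2f_0\eta x/L.
\end{align*}
The Cauchy-Schwarz inequality gives
\begin{align*}
(1-\lambda)^2\int_\Sigma f_0\eta^2(x^2+y^2)\,d\mu\le\frac2{L^2}\int_\Sigma f_0\,d\mu.
\end{align*}
Letting $L\to\infty$, we find $x=y=0$.
\end{proof}

\begin{remark}
A four-dimensional Robertson-Walker spacetime with $w>0$, spatial curvature $k\le0$ and scale factor $a$ has $8\kappa|\dot\theta|=64\pi w+16|k|/a^2$. Its volume grows at the exponential rate $2\sqrt{|k|}/a$. The inequalities of Theorem~\ref{open} therefore hold strictly for flat and open models, and they persist under uniformly small perturbations.
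\end{remark}

\section{Shear and vorticity-free closed spacetimes}

If $w>0$ and the shear vanishes, the condition $\dot\theta<0$ is needed at one instant only. The proof uses a second integral identity.

Let $\Sigma$ be a compact spacelike hypersurface, with future unit normal $\nu$ and second fundamental form $K_{ij}$. Let $K$ be the trace of $K_{ij}$ and $\mathring K_{ij}$ its trace-free part. Write $u=\gamma\nu+V$, with $V$ tangent to $\Sigma$. In this section, operations on a hypersurface refer to the metric induced by $g$.

\begin{lem}\label{slice}
Let $\sigma_{kl}=0$ and $B>0$ on $\Sigma$. For a function $f>0$, define on $\Sigma$ the one-form $\alpha=\frac{\theta}{n-1}V-\dot u+d\ln f$. If $\kappa|\alpha|^2<4B\gamma^2$, and either $K$ is constant or $\dv(fV)=0$, then $V=0$.
\end{lem}
\begin{proof}
The symmetric tangential part of \eqref{dec} and the Codazzi equation give
\begin{gather*}
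\gamma K_{ij}+\nabla_{(i}V_{j)}=\tfrac{\theta}{n-1}(g_{ij}+V_iV_j)-V_{(i}\dot u_{j)},\\
\nabla^j\mathring K_{ij}-\kappa\nabla_iK=-B\gamma V_i.
\end{gather*}
By the first equation, $\mathring K^{ij}\nabla_i(fV_j)=f(\mathring K^{ij}V_i\alpha_j-\gamma|\mathring K|^2)$. Multiply the second by $fV^i$ and integrate by parts:
\begin{align*}
\int_\Sigma f\big[\gamma|\mathring K|^2+\gamma B|V|^2-\mathring K^{ij}V_i\alpha_j\big]=-\kappa\int_\Sigma K\dv(fV)=0.
\end{align*}
The eigenvalues of a trace-free symmetric tensor in dimension $n-1$ are bounded by $\sqrt\kappa$ times its norm. So $|\mathring K^{ij}V_i\alpha_j|\le\sqrt\kappa\,|\mathring K||V||\alpha|$, and the bracket is positive wherever $V\ne0$.
\end{proof}

From now on $M=I\times M^*$, where $I$ is an open interval, $M^*$ is compact and connected, and the flow lines are the curves $I\times\{x\}$. A \emph{slice} is the graph of a function $M^*\to I$.

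\begin{thrm}\label{persist}
Let $M=I\times M^*$ be a shear-free perfect-fluid spacetime with $w>0$. Suppose that it has a slice $\Sigma$ on which either
\begin{itemize}
\item[(a)] $\theta$ is constant, $\dot\theta<0$ and \eqref{star} holds, or
\item[(b)] $\rho$ is constant, $\theta\ne0$ and $D_k\rho=0$.
\end{itemize}
Then $\Sigma$ belongs to a one-parameter family of slices orthogonal to $u$. The family foliates an open set $U$, on which $\omega_{kl}=0$ and $D_k\theta=0$. In both time directions it continues until its slices are no longer contained in any fixed compact subset of $M$.
\end{thrm}
\begin{proof}
Call a slice \emph{good} if it is orthogonal to $u$ and $\dot u$ restricts to an exact form on it. If orthogonal slices foliate an open set, then $u_k=-N\nabla_k\tau$ there, and $\dot u_k=D_k\ln N$ by \eqref{comm}. All those slices are then good.

In case (a), Theorem~\ref{estimate} applies to all level sets of $\theta$ near $\Sigma$, so $\Sigma$ is good. In case (b), $\Sigma$ is orthogonal to $u$, and $\dot u=-d\ln w$ on it by \eqref{weight}. Again $\Sigma$ is good.

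\emph{Every good slice $\Sigma_0$ has a neighbourhood foliated by good slices.} Write $\dot u=d\ln f$ on $\Sigma_0$, and extend $f$ to be constant along the flow. Let $s$ be the parameter along $fu$, with $s=0$ on $\Sigma_0$. As one-forms,
\begin{align*}
u=-f(ds+\beta),\qquad\dot u=d\ln f-\partial_s\beta,
\end{align*}
where $\beta=\beta_i(s,x)dx^i$. Hence $\beta=\partial_s\beta=0$ at $s=0$. On the graph $s=\psi(x)$, the one-form of $V$ is $-f(d\psi+\beta)$.

Let $\Phi(\psi)$ be $\dv(fV)$ on this graph, multiplied by the ratio of its volume element to that of $\Sigma_0$. This defines a smooth map from a neighbourhood of $0$ in $C^{2,1/2}(M^*)$ to the functions of mean zero in $C^{0,1/2}(M^*)$. We have $\Phi(0)=0$, and the derivative of $\Phi$ at $0$ is
\begin{align*}
\psi\mapsto-\dv(f^2\nabla\psi).
\end{align*}
This operator is onto, and its kernel consists of the constants. The implicit function theorem gives a $C^1$ curve of solutions $\psi_c$ of $\Phi=0$, with $\psi_0=0$ and $\partial_c\psi_c=1$ at $c=0$. For small $c$ they are smooth, by elliptic regularity, and their graphs are spacelike and fill a neighbourhood of $\Sigma_0$.

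The form $\alpha$ vanishes on $\Sigma_0$, so it tends to zero uniformly as $c\to0$. Lemma~\ref{slice} gives $V=0$ on these graphs for small $c$. They therefore solve $d\psi=-\beta(\psi,x)$. Solutions of this equation depend smoothly on their value at a point, so the graphs form a smooth foliation by orthogonal slices.

\emph{Limits of good slices are good.} In the coordinates of $I\times M^*$, the condition that a graph be orthogonal to $u$ has the same form, $d\psi=-\tilde\beta(\psi,x)$. An orthogonal slice is thus determined by its value $\tau$ at a fixed point of $M^*$. If a sequence of good slices stays in a compact set, the equation bounds all their derivatives. A subsequence converges smoothly to an orthogonal slice. On it $\dot u$ has zero integral over every loop, so the limit is good.

The values $\tau$ of good slices form an open set. The component containing the value of $\Sigma$ is the required family: if it stayed in a compact set at one end, it could be extended. On $U$ the flow is hypersurface orthogonal, so $\omega_{kl}=0$. Then \eqref{mom} gives $D_k\theta=0$.
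\end{proof}

In \cite{MM} a shear-free and vorticity-free perfect fluid is shown to be GRW if it is geodesic. For closed spacetimes, the conditions on the vorticity and on the acceleration can both be replaced by uniform density at one instant, with one family of exceptions.

\begin{thrm}\label{grw}
In case {\rm(b)} of Theorem~\ref{persist}, either $U$ is a GRW spacetime with Einstein fibre, or $U$ is conformally flat and its orthogonal slices are round spheres, that is, $U$ is a closed Stephani universe \cite{Stephani}.
\end{thrm}
\begin{proof}
On $U$ the metric is $-N^2d\tau^2+g_\tau$, with
\begin{align*}
\partial_\tau g_\tau=\tfrac{2N\theta}{n-1}\,g_\tau,\qquad\theta=\theta(\tau).
\end{align*}
The metrics $g_\tau$ are therefore conformal to one another. Let $r_{ij}$ be the Ricci tensor of $g_\tau$ and $r$ its trace. The trace-free spatial part of the field equations and the Gauss equation are
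\begin{align}
N\mathring r_{ij}=(\nabla_i\nabla_jN)^\circ,\qquad r=16\pi\rho-\kappa\theta^2,\label{adm}
\end{align}
where $\circ$ denotes the trace-free part. Following Obata \cite{Obata71}, we contract the first equation with $\mathring r^{ij}$ and integrate, using $\nabla^j\mathring r_{ij}=\frac{n-3}{2(n-1)}\nabla_ir$ and $\nabla_iN=N\dot u_i$:
\begin{align}
\int_{M^*}N|\mathring r|^2=-8\pi\,\frac{n-3}{n-1}\int_{M^*}N\,\dot u^kD_k\rho.\label{obata}
\end{align}
Since $D_k\theta=0$ on $U$ and $X_k=0$ on $\Sigma$, eq.~\eqref{evol} gives $X_k=0$ on $U$. By \eqref{obata} every $g_\tau$ is Einstein, and by \eqref{adm} $\nabla_i\nabla_jN=\chi g_{ij}$ for a function $\chi$.

Suppose that $N$ is constant on every slice. In terms of proper time the metric is then $-dt^2+a(t)^2g^*$, with $g^*$ Einstein.

Otherwise $N$ is not constant on some slice. The divergence of the last equation gives $\chi=-cN+\text{const}$ on that slice, with $c=r/[(n-1)(n-2)]$. Compactness forces $c>0$. By Obata's theorem \cite{Obata62}, a compact connected Riemannian manifold carrying a non-constant solution of $\nabla_i\nabla_j\phi=-c\phi g_{ij}$, $c>0$, is a round sphere. Every $g_\tau$ is then an Einstein metric conformal to the round one, so it is round. By the Gauss and Codazzi equations and the form of $R_{ij}$, the Riemann tensor of $U$ is built from $g_{ij}$ and $u_i$ alone. Its Weyl part therefore vanishes.
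\end{proof}

We close with an example, a closed version of the solutions of Kustaanheimo and Qvist \cite{KQ}. Let $g^*$ be the metric of the unit sphere $S^{n-1}$, and let $z\in[-1,1]$ be a height function on it. Consider
\begin{align*}
ds^2=-N^2dt^2+\phi(t,z)^{-2}g^*,\qquad N=-\frac{\phi_t}{H(t)\phi},\qquad\phi_{zz}=F(z)\phi^{n-2}.
\end{align*}
The field $u=N^{-1}\partial_t$ is shear-free and vorticity-free, with $\theta=(n-1)H(t)$. Both sides of the first equation \eqref{adm} equal $(n-2)NF\phi^{n-3}(dz\otimes dz)^\circ$. Hence the Ricci tensor has the perfect-fluid form.

Let $a(t)$ be the scale factor of the closed dust Robertson-Walker model on a compact time interval during its expansion, and let $H=a_t/a$. Impose $\phi=1/a$ and $\phi_z=\epsilon(t)/a$ at $z=0$. For $F=\epsilon=0$ we recover that model, which has $w>0$, $\dot\theta<0$ and $X_k=0$. The hypotheses of Theorem~\ref{main} are therefore satisfied for all small $F$ and $\epsilon$.

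If $F=0$ and $\epsilon_t\ne0$, then $D_k\rho=0$, $\dot\rho\ne0$, and $D_kp\neq0$ at some point. So $d\rho\wedge dp\ne0$ at that point, and this remains true for small $F$. If moreover $F\not\equiv0$, then $\mathring r_{ij}\not\equiv0$, and \eqref{obata} shows that the density is not uniform on any slice. These spacetimes have neither uniform density nor a barotropic equation of state. By Theorem~\ref{main}, no small perturbation of them with divergence-free shear can rotate on a compact level set of $\theta$.

\end{document}
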